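\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Iso}{{\rm Iso}}
\parskip=\medskipamount

\begin{document}
\title{Bump functions and bounded cohomology of isometry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a closed non-elementary group of isometries of a proper
hyperbolic geodesic metric space, without a fixed point at infinity.
We give a short elementary proof of Hamenst\"adt's theorem that
$H_{cb}^2(G,L^p(G))\neq\{0\}$ for $1<p<\infty$, together with her
dichotomy for real coefficients and her structure theorem for $G$.
All cohomology classes come from one explicit formula involving two
bump functions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a geodesic metric space which is \emph{proper}
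(bounded closed sets are compact) and \emph{hyperbolic} (geodesic
triangles are uniformly thin). We write $\overline X=X\cup\partial X$
for its Gromov compactification and fix a point $o\in X$. The locally
compact group $\Iso(X)$ acts properly on $X$ and continuously on
$\overline X$. A subgroup $G$ has the \emph{limit set}
$\Lambda=\overline{Go}\cap\partial X$. We call $G$
\emph{non-elementary} if $\Lambda$ has more than two points and $G$
fixes no point of $\partial X$; the second condition is discussed below.

The purpose of this note is to give simple proofs of two results of
Hamenst\"adt \cite{H09}, which build on work of Monod--Shalom
\cite{MS04}, Mineyev--Monod--Shalom \cite{MMS04} and Fujiwara
\cite{F98}. In the first, a \emph{compact extension} of $H$ is a group
whose quotient by some compact normal subgroup is $H$.

\begin{theorem}\label{structure}
A closed non-elementary subgroup $G<\Iso(X)$ is a compact extension of
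a totally disconnected group, or it has an open subgroup of finite index
which is a compact extension of a simple Lie group of rank one.
\end{theorem}

For a continuous isometric representation of $G$ on a Banach space $E$,
the \emph{continuous bounded cohomology} $H_{cb}^*(G,E)$ is computed from
the bounded continuous equivariant maps $G^{n+1}\to E$ with the homogeneous
coboundary operator $\delta$ \cite{M}. Dropping boundedness gives
$H_c^*(G,E)$. We form $L^p(G)$ with a left Haar measure $\mu$ and let $G$
act by left translation. The main result is the following.

\begin{theorem}\label{main}
Let $G<\Iso(X)$ be closed and non-elementary, and let $\Omega$ be the
space of ordered pairs of distinct points of its limit set. Then
$H_{cb}^2(G,L^p(G))\neq\{0\}$ for all $p\in(1,\infty)$. Furthermore, the
kernel of $H_{cb}^2(G,\R)\to H_c^2(G,\R)$ is
\begin{enumerate}
\item infinite dimensional if $G$ is not transitive on $\Omega$,
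\item trivial if $G$ is transitive on $\Omega$.
\end{enumerate}
\end{theorem}

The definition of a non-elementary group in the arXiv version of
\cite{H09} only asks for more than two limit points. The proofs there
also use that $G$ acts minimally on $\Lambda$, which amounts to the
absence of a fixed point, and this cannot be avoided. The affine
group of the line, acting on the hyperbolic plane, violates both
theorems. In fact every closed subgroup with more than two limit points
and a fixed point is amenable \cite[Section 5]{CCMT}, so that
$H_{cb}^2(G,L^p(G))=\{0\}$ \cite{M}. Thus Theorem \ref{main} covers all
groups for which the assertion is true.

We choose Lipschitz functions $u,v$ on $\overline X$ with disjoint supports
and put
\begin{equation}\label{formula}
\omega(x,y)(g)=u(g^{-1}x)\,v(g^{-1}y)-u(g^{-1}y)\,v(g^{-1}x)
\qquad(x,y\in X,\ g\in G).
\end{equation}
A geometric series bounds $\delta\omega$ in $L^p(G)$. For suitable $u,v$
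and a free subgroup $\langle a,b,c\rangle<G$, the function $\omega$ simply
marks the occurrences of the word $ac$, and this shows that the class of
$\delta\omega$ is not zero. Integrating $\omega$ over $G$ gives the real
classes. The proof of Theorem \ref{main} needs only basic hyperbolic
geometry, Haar measure and circumcenters in $\ell^p$. It does without the
Poisson boundaries, Furstenberg maps and the passage through
$L^p(G\times G)$ used in \cite{H09}, the bicombings of \cite{MMS04},
and the results of Bestvina--Fujiwara \cite{BF02}.

Several ideas have precedents. Counting subwords is due to Brooks
\cite{B81}. Summing the translates of an antisymmetric H\"older function,
with exponentially small errors, is Hamenst\"adt's method \cite{H08,H09}.
For indicator functions of half-trees, (\ref{formula}) is a variant of the
cocycles of \cite{MS04} and of the median cocycle of \cite{CFI}. Lipschitz
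functions on a compactification are a familiar source of
$\ell^p$-cohomology in degree one, see e.g.\ \cite{P05}. The fixed point
argument in Section 3 is adapted from Bestvina--Bromberg--Fujiwara
\cite[Section 3]{BBF}, who treat discrete groups. Lemma \ref{chiral} takes
the place of Proposition 2 of \cite{BF02}, which also uses words with long
blocks. Caprace--Fujiwara \cite{CF10} prove the analogue of (1) for
CAT(0)-spaces with the Bestvina--Fujiwara construction. When the isometry
group is cocompact, they derive the analogue of (2) from amenability of
point stabilizers.

Section 2 contains the bound for $\delta\omega$, and Section 3 the
non-vanishing of $H_{cb}^2(G,L^p(G))$. Theorem \ref{structure} is proved in
Section 4, which uses no cohomology and is not needed elsewhere.
Parts (1) and (2) of Theorem \ref{main} are established in Section 5.

\section{An explicit bounded cocycle}

From now on $G<\Iso(X)$ is closed and non-elementary. An isometry $g$ is
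\emph{hyperbolic} if $n\mapsto g^no$ is a quasi-geodesic. Its endpoints
$g^\pm=\lim_{n\to\pm\infty}g^no$ are fixed by $g$, and we write
$\vec g=(g^-,g^+)$. We use the following standard facts, for which we
refer to \cite[Section 8]{G87}, \cite{GH} and \cite{CDP}.

\begin{enumerate}
\item[(H1)] There are a metric $\rho$ inducing the topology of
$\overline X$ and a number $\epsilon>0$ such that
$\rho(x,y)\leq e^{-\epsilon d(o,[x,y])}$ for every geodesic segment $[x,y]$
in $X$. (Take a multiple of the length metric with density
$e^{-\epsilon d(o,\cdot)}$, for small $\epsilon$; see
\cite[Chapter 11]{CDP} or \cite[Chapter 4]{BHK}.)
\item[(H2)] If $g_no\to\xi_+\in\partial X$ and
$g_n^{-1}o\to\xi_-\in\partial X$, then $g_n\zeta\to\xi_+$ for all
$\zeta\neq\xi_-$.
\item[(H3)] Quasi-geodesics with the same endpoints in $\overline X$ are at
a Hausdorff distance bounded in terms of their constants. Geodesics whose
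pairs of endpoints lie in a compact subset of $\Omega$ all meet one bounded
set.
\item[(H4)] The set $\Lambda$ is infinite and lies in every non-empty closed
$G$-invariant subset of $\partial X$. The pairs $\vec g$, for hyperbolic
$g\in G$, are dense in $\Omega$.
\item[(H5)] Given finitely many hyperbolic isometries with pairwise disjoint
pairs of endpoints, sufficiently high powers of them freely generate a
\emph{Schottky group} $\Gamma$. This means that $\gamma\mapsto\gamma o$ is a
quasi-isometric embedding. It extends to an equivariant topological
embedding $\Gamma\cup\partial\Gamma\to\overline X$.
\end{enumerate}

A \emph{bump pair} consists of two $\rho$-Lipschitz functions
$u,v:\overline X\to[0,1]$ with disjoint supports. These supports are a
positive distance apart. Hence by (H1) there is some $R>0$ such that
\begin{equation}\label{support}
u(g^{-1}x)\,v(g^{-1}y)\neq0\quad\Longrightarrow\quad d(go,[x,y])\leq R.
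\end{equation}
Define $\omega$ by (\ref{formula}). Then $\omega(x,y)(g)$ is continuous in
$(x,y,g)$, and for $x,y$ in a bounded set it vanishes for $g$ outside a
compact set. So $\omega:X^2\to L^p(G)$ is continuous for every
$p\in[1,\infty)$, and it is clearly equivariant. Its coboundary is
\[\delta\omega(x,y,z)=\omega(y,z)-\omega(x,z)+\omega(x,y).\]

\begin{proposition}\label{bounded}
For every bump pair and every $p\in[1,\infty)$, the map
$\delta\omega:X^3\to L^p(G)$ is bounded.
\end{proposition}

\begin{proof}
The function $F(x,y)=u(x)v(y)-u(y)v(x)$ is antisymmetric and, for some $C$,
it is $C$-Lipschitz in each variable. As $F(x,x)=0$, we get
\[|F(y,z)-F(x,z)+F(x,y)|\leq 2C\rho(x,y).\]
The left side is symmetric in $x,y,z$. Therefore (H1) gives, for
\emph{each} side $\sigma$ of a geodesic triangle with vertices $x,y,z$,
\begin{equation}\label{decay}
|\delta\omega(x,y,z)(g)|\leq 2Ce^{-\epsilon d(go,\sigma)}.
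\end{equation}

For $w\in X$ let $B(w)=\{g\in G\mid d(go,w)\leq R+1\}$. This set lies in a
left translate of the compact set $\{g\mid d(go,o)\leq 2R+2\}$, so its
measure is at most a constant $M$.

Let $m\in[x,y]$ be the point with $2d(x,m)=d(x,y)+d(x,z)-d(y,z)$. The
triangle inequality gives $d(x,[y,z])\geq d(x,m)$, and hence
$d(w,[y,z])\geq d(w,m)$ for $w\in[x,m]$. In the same way
$d(w,[x,z])\geq d(w,m)$ for $w\in[m,y]$. So if $w\in[x,y]$ has distance $k$
from $m$, then (\ref{decay}) shows that
$|\delta\omega(x,y,z)|\leq2Ce^{-\epsilon(k-R-1)}$ on $B(w)$.

By (\ref{support}), the sets $B(w)$ with $k\in\{0,1,2,\dots\}$ cover the
support of $\omega(x,y)$, and each $k$ occurs at most twice. Treating the
other two sides alike, we obtain
\[\|\delta\omega(x,y,z)\|_p^p\leq
6M(2C)^p\sum_{k\geq0}e^{-p\epsilon(k-R-1)}.\qedhere\]
\end{proof}

Thus $(g_0,g_1,g_2)\mapsto\delta\omega(g_0o,g_1o,g_2o)$ defines a class
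$[\delta\omega]\in H_{cb}^2(G,L^p(G))$.

\section{Non-vanishing}

The next proposition is the first assertion of Theorem \ref{main}.

\begin{proposition}\label{nonzero}
There is a bump pair such that $[\delta\omega]\neq0$ in
$H_{cb}^2(G,L^p(G))$ for every $p\in(1,\infty)$.
\end{proposition}

\begin{proof}
By (H4) and (H5), $G$ contains a Schottky group
$\Gamma=\langle a,b,c\rangle$. For $s\in\{a^{\pm1},b^{\pm1},c^{\pm1}\}$ let
$U_s\subset\overline X$ be the closure of the set of points $\gamma o$ such
that the reduced word $\gamma$ begins with $s$. These six sets and $\{o\}$
are compact and pairwise disjoint. Choose a bump pair with $u=1$ near
$U_{a^{-1}}$ and $v=1$ near $U_c$, each function vanishing near the
remaining six sets.

By compactness, the identity has a relatively compact open neighborhood $N$
in $G$ such that $u(h^{-1}x)=u(x)$ and $v(h^{-1}x)=v(x)$ for all $h\in N$
and $x\in\Gamma o$. Since $\Gamma$ is discrete, we may assume that the sets
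$\tau N$ $(\tau\in\Gamma)$ are disjoint. Averaging over these sets is then a
bounded $\Gamma$-equivariant linear map $P:L^p(G)\to\ell^p(\Gamma)$.

Put $q(\gamma)=P\omega(o,\gamma o)$ for $\gamma\in\Gamma$. By the choice
of $N$,
\[q(\gamma)(\tau)=u(\tau^{-1}o)\,v(\tau^{-1}\gamma o)
-u(\tau^{-1}\gamma o)\,v(\tau^{-1}o).\]
This is $1$ if $\tau$ is a prefix of the reduced word $\gamma$ which ends in
the middle of a subword $ac$. It is $-1$ if the same holds with
$c^{-1}a^{-1}$ in place of $ac$, and it is $0$ otherwise. In particular,
\begin{equation}\label{count}
q=0\ \text{ on }\ \langle a,b\rangle\cup\langle b,c\rangle,
\qquad \|q((ac)^n)\|_p=n^{1/p}\quad(n\geq1).
\end{equation}

Suppose that $[\delta\omega]=0$, so that our cocycle is the coboundary of a
bounded equivariant map $\theta:G^2\to L^p(G)$. Then
$z(\gamma)=q(\gamma)-P\theta(e,\gamma)$ satisfies
$z(\gamma\tau)=z(\gamma)+\gamma z(\tau)$, and $z-q$ is bounded. Let $\Gamma$
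act on $\ell^p(\Gamma)$ by the affine isometries
$f\mapsto\gamma f+z(\gamma)$. By (\ref{count}), the subgroups
$\langle a,b\rangle$ and $\langle b,c\rangle$ have bounded orbits. As
$\ell^p(\Gamma)$ is uniformly convex, they fix the circumcenters $f_1$ and
$f_2$ of these orbits, respectively.

The element $b$ fixes both points. Hence $f_1-f_2\in\ell^p(\Gamma)$ is
invariant under left translation by $b$, which forces $f_1=f_2$. So all of
$\Gamma$ fixes $f_1$. Then $z(\gamma)=f_1-\gamma f_1$ is bounded, and so is
$q$. This contradicts (\ref{count}).
\end{proof}

\noindent{\bf Remark:} The same proof shows that $H_{cb}^2(G,L^p(G))$ is
infinite dimensional for all $p\in[1,\infty)$. Use a Schottky group
$\langle a,b,c_1,\dots,c_k\rangle$ and one function $v_i$ for each $c_i$. A
non-trivial linear combination of the resulting maps $q_i$ vanishes on
$\langle a,b\rangle$ and on $\langle b,c_1,\dots,c_k\rangle$, and it is
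unbounded on some $\langle ac_i\rangle$. For $p=1$, compose $P$ with the
inclusion $\ell^1(\Gamma)\subset\ell^2(\Gamma)$.

\section{Structure of closed subgroups}

As in \cite{H09}, we start from a consequence of the solution of Hilbert's
fifth problem \cite[Theorem 11.3.4]{M}: if $W$ is the largest amenable closed
normal subgroup of a locally compact group $G$, then $G/W$ has an open
subgroup of finite index of the form $S\times Q$, where $Q$ is totally
disconnected and $S$ is a connected semisimple Lie group with finite center
and no compact factors. Higher rank is then excluded by a well known
argument with centralizers (compare \cite{KN04}, and see also
\cite[Section 5]{CCMT}).

\begin{proof}[Proof of Theorem \ref{structure}]
A non-compact closed subgroup $H<G$ contains a sequence as in (H2), and any
point of $\partial X$ fixed by $H$ must be $\xi_+$ or $\xi_-$. Therefore:

(a) Such a group $H$ fixes at most two points of $\partial X$, and these lie
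in its limit set.

If $W$ were not compact, then (H4) would show that its limit set is
$\Lambda$, and (a) and (H4) that it has no fixed point. It would then contain
a Schottky group of rank two, contrary to amenability. So $W$ is compact.
Write $\tilde B$ for the preimage in $G$ of a subgroup $B<G/W$. We have:

(b) If the image of $g\in G$ centralizes $B$, then $g$ fixes each limit point
of $\tilde B$.

Indeed, for $h\in\tilde B$ the point $gho\in hgWo$ stays at a bounded
distance from $ho$.

If $S$ is trivial, then $G/W$ is totally disconnected and we are done.
Otherwise, after absorbing the center of $S$ (which is amenable and
characteristic in the identity component of $G/W$, hence trivial), write
$S\times Q=L\times L'$ with $L$ a simple factor of $S$. Let $G'$ be the
preimage of this product. By (H4), $G$ has no finite orbit in $\partial X$,
so $G'$ is non-elementary with limit set $\Lambda$. Its non-compact normal
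subgroup $\tilde L$ has limit set $\Lambda$ as well. By (b), $\tilde L'$
fixes $\Lambda$ pointwise, and so it is compact by (a). Thus $G'$ is a
compact extension of $L$.

Assume that a maximal connected split torus $A<L$ has dimension at least two,
and let $\zeta$ be a limit point of $\tilde A$. By (b), $\tilde A$ fixes
$\zeta$. The kernel $A_\alpha<A$ of a restricted root $\alpha$ is not
compact, so by (a) the point $\zeta$ is a limit point of $\tilde A_\alpha$.
By (b), the preimage of the centralizer of $A_\alpha$ in $L$ fixes $\zeta$.
These centralizers generate $L$, because their Lie algebras contain all root
spaces and the centralizer of $A$. Hence $G'=\tilde L\tilde L'$ fixes
$\zeta$, which is impossible. So $L$ has rank one.
\end{proof}

\section{Quasi-morphisms}

A \emph{quasi-morphism} is a function $\phi:G\to\R$ for which
$\phi(g)+\phi(h)-\phi(gh)$ is bounded. Directly from the definitions, the
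kernel of $H_{cb}^2(G,\R)\to H_c^2(G,\R)$ is the space of continuous
quasi-morphisms modulo the bounded ones and the continuous homomorphisms.

For a hyperbolic element $g\in G$ let $O(g)\subset\Omega$ be the $G$-orbit of
$\vec g$. Exchanging the two coordinates takes $O(g)$ to $O(g^{-1})$. We need
three simple properties of these orbits. The first is Lemma 6.1 of
\cite{H09}, and the third is also observed in \cite{CF10}.

\begin{lemma}\label{orbits}
Let $f,g\in G$ be hyperbolic.
\begin{enumerate}
\item[(i)] If $h_n\in G$ and $h_n\vec g$ converges in $\Omega$, then
$h_n=k_ng^{m_n}$ with $m_n\in\mathbb{Z}$ and $(k_n)$ relatively compact in
$G$. In particular, $O(g)$ is closed in $\Omega$.
\item[(ii)] If $(f^-,g^+)\in O(h)$ for a hyperbolic $h\in G$, then
$O(f)=O(g)$.
\item[(iii)] If $g^+\in Gf^+$, then $O(f)=O(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (H3), $h_n^{-1}o$ is at a bounded distance from a geodesic joining
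$g^-$ to $g^+$, and hence from a point $g^{-m_n}o$. So $k_n=h_ng^{-m_n}$
moves $o$ a bounded distance. If $k$ is an accumulation point of $(k_n)$,
then $\lim h_n\vec g=k\vec g$.

(ii) The closed invariant set $O(h)$ contains
$\vec f=\lim f^n(f^-,g^+)$ and $\vec g=\lim g^{-n}(f^-,g^+)$.

(iii) After conjugating $g$ we have $g^+=f^+$. Apply (ii) with $h=f$.
\end{proof}

\begin{proposition}\label{transitive}
If $G$ is transitive on $\Omega$, then every continuous quasi-morphism
$\phi$ of $G$ is bounded.
\end{proposition}

\begin{proof}
Fix a hyperbolic element $a\in G$. There is some $\lambda\in\R$ with
$\phi(a^m)=\lambda m+O(1)$, and replacing $\phi$ by $-\phi$ if necessary we
have $\lambda\leq0$. Since $\phi(g)+\phi(g^{-1})$ is bounded, it suffices to
bound $\phi$ from above.

Suppose that $\phi(g_n)\to+\infty$. Then $(g_n)$ leaves every compact set,
and we may assume that $g_n^{\pm1}o\to\xi_\pm\in\Lambda$. Choose
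$\zeta\in\Lambda-\{\xi_+,\xi_-\}$. By (H2), the pairs $(\zeta,g_n\zeta)$ and
$(g_n^{-1}\zeta,\zeta)$ converge in $\Omega$. Transitivity and Lemma
\ref{orbits}(i) give a relatively compact sequence $(k_n)$ with
$k_n\vec a=(\zeta,g_n\zeta)$ for large $n$. Now
$g_n^{-1}k_n\vec a=(g_n^{-1}\zeta,\zeta)$, so a second application of the
lemma yields
\[g_n=k_na^{m_n}l_n\]
with $(l_n)$ relatively compact. If $m_n\to-\infty$ along a subsequence, then
along it $g_no\to\zeta$, because $k_na^-=\zeta$. This is excluded by
$\zeta\neq\xi_+$. So $(m_n)$ is bounded from below, and
$\phi(g_n)=\lambda m_n+O(1)$ is bounded from above, a contradiction.
\end{proof}

This proves part (2) of Theorem \ref{main}. For part (1) we integrate
$\omega$. Given a bump pair $u,v$ put
\[I_{u,v}(g)=\int_Gu(h^{-1}o)\,v(h^{-1}go)\,d\mu(h),\qquad
\phi_{u,v}(g)=I_{u,v}(g)-I_{v,u}(g)=\int_G\omega(o,go)\,d\mu.\]
Then $\phi_{u,v}$ is a continuous quasi-morphism, by Proposition
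\ref{bounded} with $p=1$ and the left invariance of $\mu$.

\begin{lemma}\label{growth}
Let $g\in G$ be hyperbolic. If $u(\xi)v(\eta)=0$ for all
$(\xi,\eta)\in O(g)$, then $I_{u,v}(g^n)/n\to0$ as $n\to\infty$. If
$u(g^-)v(g^+)>0$, then $\liminf I_{u,v}(g^n)/n>0$.
\end{lemma}

\begin{proof}
At $h=g^jk$, the integrand of $I_{u,v}(g^n)$ equals
$u(k^{-1}g^{-j}o)\,v(k^{-1}g^{n-j}o)$. As $j$ and $n-j$ tend to $+\infty$,
this converges to $u(k^{-1}g^-)\,v(k^{-1}g^+)$, uniformly for $k$ in a
compact set.

By (\ref{support}) and (H3), the integrand vanishes outside
$\bigcup_{j=0}^ng^jK$ for a compact set $K$ not depending on $n$. In the first
case the limit above is identically zero, and the claim follows.

In the second case choose a compact neighborhood $N$ of the identity on which
the limit is positive, so small that the sets $g^jN$ are disjoint. For all
but boundedly many $j\in[0,n]$, the integral over $g^jN$ exceeds a fixed
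positive number.
\end{proof}

It remains to find enough elements whose axes cannot be reversed.

\begin{lemma}\label{chiral}
If $G$ is not transitive on $\Omega$, then there are a finitely generated
subgroup $\Gamma<G$ and hyperbolic elements $g_1,g_2,\ldots\in\Gamma$ such
that the orbits $O(g_1),O(g_1^{-1}),O(g_2),O(g_2^{-1}),\dots$ are pairwise
distinct.
\end{lemma}

\begin{proof}
There are infinitely many orbits $O(h)$. Otherwise their union is closed and
dense, hence equal to $\Omega$. Lemma \ref{orbits}(ii) then gives $O(f)=O(g)$
whenever $f^-\neq g^+$, a condition which can always be achieved by
conjugating $g$. So $\Omega$ would be a single orbit.

We can therefore choose hyperbolic elements $a,b,c$ such that the three sets
$\{O(s),O(s^{-1})\}$, $s\in\{a,b,c\}$, are pairwise disjoint. By Lemma
\ref{orbits}(iii),
\begin{equation}\label{colors}
\text{the sets }\ Ga^-\cup Ga^+,\quad Gb^-\cup Gb^+,\quad Gc^-\cup Gc^+
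\ \text{ are pairwise disjoint.}
\end{equation}
Passing to powers, we may assume that $\Gamma=\langle a,b,c\rangle$ is a
Schottky group. Put $w_n=b^nc^na^n$, so that $\vec w_n\to(a^-,b^+)$. By parts
(i) and (ii) of Lemma \ref{orbits}, an orbit $O(h)$ contains $\vec w_n$ for
only finitely many $n$. Thus we can take for $(g_i)$ a subsequence of $(w_n)$,
once we know that $O(w_n)\neq O(w_n^{-1})$ for large $n$.

Assume instead that for infinitely many $n$ some $r_n\in G$ exchanges $w_n^-$
and $w_n^+$. Let $\ell_n$ be the oriented axis of $w_n$ in the Cayley tree of
$\Gamma$; it passes through the identity. The sets $\ell_no$ and $r_n\ell_no$
are uniform quasi-geodesics with the same endpoints. By (H3), there are
vertices $\gamma_n\in\ell_n$ such that the sequence $k_n=\gamma_n^{-1}r_n$ is
relatively compact. Along a subsequence, $k_n\to k\in G$, and the lines
$\gamma_n^{-1}\ell_n$, which all contain the identity, converge to a line
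$\ell$.

The label of $\ell_n$ is $\cdots a^nb^nc^na^n\cdots$. Hence the label of
$\ell$ changes its letter at most once. It has the form
$\cdots sss\,ttt\cdots$ with
\[st\in\{aa,\ bb,\ cc,\ ab,\ bc,\ ca\},\]
and $\ell$ runs from $\gamma s^-$ to $\gamma t^+$ for some $\gamma\in\Gamma$.
Taking the limit in $k_n(w_n^-,w_n^+)=\gamma_n^{-1}(w_n^+,w_n^-)$ gives
$ka^-=\gamma t^+$ and $kb^+=\gamma s^-$. By (\ref{colors}) this means that
$st=ba$, which is not on the list.
\end{proof}

The following proposition is part (1) of Theorem \ref{main} and finishes its
proof.

\begin{proposition}\label{infinite}
If $G$ is not transitive on $\Omega$, then the kernel of
$H_{cb}^2(G,\R)\to H_c^2(G,\R)$ has infinite dimension.
\end{proposition}

\begin{proof}
Take $\Gamma$ and $(g_i)$ from Lemma \ref{chiral}. The set
\[Z_i=O(g_i^{-1})\cup\bigcup_{j<i}\bigl(O(g_j)\cup O(g_j^{-1})\bigr)\]
is closed in $\Omega$ and does not contain $\vec g_i$. So there is a bump pair
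$u_i,v_i$ with $u_i(g_i^-)=v_i(g_i^+)=1$ and $u_i(\xi)v_i(\eta)=0$ for all
$(\xi,\eta)\in Z_i$. Applying Lemma \ref{growth} to the pairs $u_i,v_i$ and
$v_i,u_i$, we find that $\phi_i=\phi_{u_i,v_i}$ satisfies
\[\liminf_{n\to\infty}\phi_i(g_i^n)/n>0,\qquad
\lim_{n\to\infty}\phi_i(g_j^n)/n=0\quad(j<i).\]
A non-trivial finite combination $\sum t_i\phi_i$ is therefore unbounded on
$\langle g_j\rangle<\Gamma$, where $j$ is the least index with $t_j\neq0$.
Thus the restrictions of the $\phi_i$ to $\Gamma$ are linearly independent
modulo bounded functions. Since ${\rm Hom}(\Gamma,\R)$ is finite dimensional,
the $\phi_i$ span an infinite dimensional space even modulo bounded functions
and homomorphisms.
\end{proof}

\end{document}
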